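\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IE}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IT}{\mathbb T}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{\large\bf From repulsive random walks to cross-diffusion:\\
the Shigesada--Kawasaki--Teramoto limit without a smallness condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the individual-based model behind the Shigesada--Kawasaki--Teramoto
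(SKT) cross-diffusion system. Individuals live on a periodic lattice of mesh
$1/M$, with of the order of $K$ individuals per site. They jump and die at rates
that increase linearly with the densities of all species at their site. In this
model, convergence to the SKT system under a joint scaling of $K$ and $M$ has been
known only under a smallness condition, which says that cross-diffusion is
dominated by ordinary diffusion.

We remove that condition. For two species, in every dimension and for arbitrary
self-diffusion, cross-diffusion and competition coefficients, the population
follows any classical solution of the SKT system as soon as $K$ and $M$ tend to
infinity, with no relation between them. The mean square error is
$O(K^{-1}+M^{-4})$, and the term $K^{-1}$ is optimal. For any number of species we
prove uniform convergence when $K/(\log M)^3\to\infty$.

The main tool is an algebraic inequality. Although the two-species SKT
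nonlinearity need not be monotone, it is strongly monotone \emph{about each point}
of the positive quadrant, for a non-diagonal scalar product depending on that point.
\end{abstract}

\section{Introduction}

Two species that live on the same resource are often found in different parts of a
habitat, even when nothing in the habitat marks a boundary between them. One
explanation is that individuals move away from crowds. Shigesada, Kawasaki and
Teramoto \cite{SKT} made this into a model by letting each individual perform a
random walk, at a rate that grows linearly with the densities of both species at
its current position. If numbers of individuals are replaced by their means, and
Lotka--Volterra competition is included, the result is
\begin{equation}\label{eq:SKT2}
\begin{aligned}
\partial_tu_1&=\Delta\big[(\sigma_1+a_{11}u_1+a_{12}u_2)u_1\big]
   +(\rho_1-\gamma_{11}u_1-\gamma_{12}u_2)u_1,\\
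\partial_tu_2&=\Delta\big[(\sigma_2+a_{21}u_1+a_{22}u_2)u_2\big]
   +(\rho_2-\gamma_{21}u_1-\gamma_{22}u_2)u_2 .
\end{aligned}
\end{equation}
Does the random population really follow these equations? How many individuals
must share a site before it does? And when repulsion is strong, could the species
separate on a scale too fine for the equations to see, so that the average of the
product of the two densities is not the product of their averages?

The system \eqref{eq:SKT2} has become the standard example of cross-diffusion.
Classical solutions exist locally in time \cite{Amann,GM}, an entropy structure
gives global weak solutions \cite{CJ04,CJ06}, and strong cross-diffusion produces
steady states in which the species are segregated \cite{MK,LN}. Its derivation from
the behaviour of individuals is much less complete. When individuals move
independently, limits of the kind considered here go back to Arnold and
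Theodosopulu \cite{AT}, and Blount \cite{Blount} obtained uniform convergence with
only logarithmically many individuals per site. With density-dependent motion we
have a zero-range process with several species. The usual methods for hydrodynamic
limits \cite{KL} rely on explicit invariant measures, but the SKT rates do not in
general satisfy the relation that provides product measures \cite{GS}.

Several other routes have been explored. Fontbona and M\'el\'eard \cite{FM} derived a
version of \eqref{eq:SKT2} in which the densities in the rates are convolved with
fixed kernels, and asked about the passage to the local system. The kernels were
removed by Moussa \cite{Moussa} for triangular systems, and by Dietert and Moussa
\cite{DM} for a modified nonlocal model. Chen, Daus, Holzinger and J\"ungel
\cite{CDHJ} treated moderately interacting diffusions, with a range of interaction
that shrinks logarithmically in the number of particles, under smallness
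assumptions. Daus, Desvillettes and Dietert \cite{DDD} considered a two-step limit
for a reversible lattice model in which pairs of individuals jump together.

The work closest to ours is that of Bansaye, Moussa and Mu\~noz-Hern\'andez
\cite{BMM}. They treat the random walks just described, in dimension one and without
self-diffusion, births or deaths. By a duality estimate in $H^{-1}$ they prove
convergence to \eqref{eq:SKT2} in a single step, provided that the limiting solution
satisfies
\begin{equation}\label{eq:small}
a_{12}a_{21}\|u_1\|_\infty\|u_2\|_\infty<\sigma_1\sigma_2 .
\end{equation}
Bansaye, Bertolino and Moussa \cite{BBM} included births and deaths, and showed that
it is enough for the number of sites and the number of individuals per site both to
diverge, again under a smallness condition. To our knowledge, the problem has
remained open when cross-diffusion is strong.

Here we show that for two species no condition such as \eqref{eq:small} is needed.
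The result holds in every dimension, with or without self-diffusion, and for as long
as the classical solution exists. The number of individuals per site may diverge
arbitrarily slowly, and we identify the exact order of the error that it produces.
For three or more species we also remove the smallness condition, at the price of a
polylogarithmic lower bound on the number of individuals per site.

Like \cite{BMM}, we measure the error in a negative Sobolev norm, an idea that comes
from the duality lemma of Pierre and Schmitt \cite{PS}. The new ingredient is
Proposition~\ref{prop:mono}, which supplies a matrix weight for which the dissipation
of this norm has a sign for \emph{all} non-negative configurations. The weight varies
in space, and to control the resulting commutators we need a uniform bound on the
potential generated by the error. Bounds on potentials, followed by interpolation,
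are used in the regularity theory of deterministic systems \cite{FMT,BDD}. In proving
ours, we control the time integral of an unbounded rate by rearranging a
semimartingale decomposition and using positivity, as is done for death rates in
\cite[Lemmas 6.2 and 7.2]{EKLRT}.

\paragraph{Structure of the paper}
Section~\ref{sec:model} defines the model and states the results.
Section~\ref{sec:examples} gives some examples, and Section~\ref{sec:heur} explains
informally how the proof works. The algebraic inequality is proved in
Section~\ref{sec:mono}. Section~\ref{sec:two} contains the proofs for two species, and
Section~\ref{sec:many} the proof for any number of species. Estimates on the discrete
Laplacian are collected in the Appendix.

\section{Model and main results}\label{sec:model}

Fix a dimension $d\ge1$ and a number of species $n\ge1$. Fix also constants
$\sigma_i>0$ and $a_{ij},b_i,\gamma_{i0},\gamma_{ij}\ge0$, for $1\le i,j\le n$. For
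$u\in[0,\infty)^n$ put
\begin{gather*}
\mu_i(u)=\sigma_i+\sum_{j=1}^n a_{ij}u_j,\qquad A_i(u)=u_i\,\mu_i(u),\\
D_i(u)=u_i\Big(\gamma_{i0}+\sum_{j=1}^n\gamma_{ij}u_j\Big),\qquad R_i(u)=b_iu_i-D_i(u),
\end{gather*}
and write $\rho_i=b_i-\gamma_{i0}$. There are two scaling parameters, an integer $M\ge3$
and a real number $K\ge1$. The habitat is the lattice $\IT_M=(M^{-1}\IZ/\IZ)^d$ in the
torus $\IT=(\IR/\IZ)^d$.

\begin{definition}[Population process]
Let $KU_i(t,x)$ be the number of individuals of species $i$ at the site $x\in\IT_M$ at
time $t$. Each of these individuals jumps to each of the $2d$ neighbouring sites at rate
$M^2\mu_i(U(t,x))$, produces an offspring at $x$ at rate $b_i$, and dies at rate
$\gamma_{i0}+\sum_j\gamma_{ij}U_j(t,x)$. We write $\cL$ for the generator of the Markov
chain $U_t=U(t,\cdot)$.
\end{definition}

The total number of individuals is dominated by a Yule process. The chain therefore does
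not explode, and for fixed $K$ and $M$ it has moments of all orders on bounded time
intervals.

\begin{definition}[Classical solution]
A classical solution on $[0,T]$ is a function $u:[0,T]\times\IT\to[0,\infty)^n$, with
continuous derivatives up to order one in time and order four in space, such that
\begin{equation}\label{eq:SKT}
\partial_tu=\Delta A(u)+R(u).
\end{equation}
\end{definition}

For $n=2$ this is \eqref{eq:SKT2}. From now on we fix a classical solution $u$ on $[0,T]$.
The constants $c,C\in(0,\infty)$ may depend on $d$, $n$, $T$, the coefficients and $u$. They
never depend on $K$, $M$ or the initial configuration.

\begin{notation}
For functions on $\IT_M$ let $\langle f,h\rangle=M^{-d}\sum_xf(x)\cdot h(x)$ and
$\|f\|_q=\langle|f|^q,1\rangle^{1/q}$, and let $\|f\|_\infty=\max|f|$. With $e$ running
over the $2d$ unit vectors of $\IZ^d$, put
\[
\nabla_ef(x)=M\big(f(x+e/M)-f(x)\big),\qquad |\nabla f|^2=\sum_e|\nabla_ef|^2,\qquad
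\Delta_Mf=M\sum_e\nabla_ef .
\]
The heat semigroup, the potential operator and the negative norm are
\[
P_s=e^{s\Delta_M},\qquad G=\int_0^1P_s\,ds,\qquad \|f\|_{-1}^2=\langle f,Gf\rangle .
\]
Finally, the error and its size in the weak sense are
\[
w_t=U_t-u(t,\cdot)\big|_{\IT_M},\qquad Z_t=\|w_t\|_{-1}+\|Gw_t\|_\infty .
\]
\end{notation}

The norm $\|\cdot\|_{-1}$ is equivalent, uniformly in $M$, to the usual discrete $H^{-1}$
norm.

\subsection{Two species}

Our main result places no restriction on the coefficients, on the size of $u$, or on the
relative sizes of $K$ and $M$.

\begin{theorem}[Convergence to the SKT system]\label{thm:main}
Let $n=2$. For all $K\ge1$, $M\ge3$ and every deterministic initial configuration, put
$\varepsilon=K^{-1}+M^{-4}+Z_0^2+Z_0^3$. Then
\begin{equation}\label{eq:main}
\sup_{t\le T}\IE\|w_t\|_{-1}^2+\IE\int_0^T\|w_t\|_2^2\,dt\le C\varepsilon ,
\end{equation}
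and, for all $a\in(0,1]$,
\begin{equation}\label{eq:mainsup}
\IP\Big\{\sup_{t\le T}\|w_t\|_{-1}\ge a\Big\}\le C\varepsilon/a^2 .
\end{equation}
\end{theorem}

Random initial configurations are covered by conditioning. The dependence on $K$ cannot be
improved.

\begin{proposition}\label{prop:lower}
Let $n\ge1$ and suppose that $u$ is not identically zero. For all sufficiently large $M$,
all $1\le K\le M^4$ and every initial configuration,
\[
\IE\int_0^T\|w_t\|_2^2\,dt\ge c/K .
\]
\end{proposition}

We say that the initial configuration is \emph{Poisson} if the numbers $KU_i(0,x)$ are
independent Poisson variables with means $Ku_i(0,x)$.

\begin{corollary}\label{cor:iff}
Let $n=2$, let $u$ be not identically zero, and let the initial configuration be Poisson.
Along any sequence of parameters with $M\to\infty$, the quantity
$\IE\int_0^T\|w_t\|_2^2dt$ tends to zero if and only if $K\to\infty$. When $K\le M^4$ it is
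of exact order $1/K$.
\end{corollary}

\subsection{Any number of species}

With more than two species we ask that $K$ be large enough to exclude macroscopic
fluctuations at individual sites. The convergence is then uniform.

\begin{theorem}\label{thm:many}
Let $n\ge1$. For a deterministic initial configuration put
\[
\delta=\|w_0\|_\infty+\sqrt{\frac{\log(KM)}{K}}+\frac1{M^2}.
\]
There are constants $c$ and $C$ such that, whenever $\delta\log M\le c$,
\[
\IP\Big\{\sup_{t\le T}\|w_t\|_\infty>C\delta\Big\}\le\frac{C}{KM}.
\]
In particular, for Poisson initial configurations, $\sup_{t\le T}\|w_t\|_\infty\to0$ in
probability if $M\to\infty$ and $K/(\log M)^3\to\infty$.
\end{theorem}

\begin{remark}
We make no assertion about the population after a possible breakdown of the classical
solution. For $n\ge3$ we do not know whether $K\to\infty$ alone is sufficient for
convergence in mean square.
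\end{remark}

\section{Examples and applications}\label{sec:examples}

\subsection{Initial conditions}

By Lemmas~\ref{lem:heat} and~\ref{lem:G}, $Z_0\le C\|w_0\|_q$ for every
$q\ge\max(d,2)$. If $KU_i(0,x)$ is the integer part of $Ku_i(0,x)$, then $Z_0\le C/K$. For a
Poisson configuration and an even integer $q\ge\max(d,4)$ we have
$\IE\|w_0\|_q^q\le CK^{-q/2}$, so that $\IE[Z_0^2+Z_0^3]\le C/K$. In both cases the error
in \eqref{eq:main} is at most $C(K^{-1}+M^{-4})$. Together with
Proposition~\ref{prop:lower}, this proves Corollary~\ref{cor:iff}.

For a Poisson configuration we also have
$\IP\{|w_i(0,x)|\ge a\}\le2\exp(-cKa^2/(1+a))$. If $K\ge\log(KM)$, a union bound gives
$\|w_0\|_\infty\le C\sqrt{\log(KM)/K}$ with probability at least $1-C/(KM)$. The last
assertion of Theorem~\ref{thm:many} therefore follows from the first.

\subsection{Strong repulsion}

Theorem~\ref{thm:main} has content even for constant solutions. Suppose that there are no
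births or deaths, and that two species start from a Poisson configuration with constant
densities. However strongly they repel each other, the mean square deviation of the
occupation of a site from these densities, averaged over $[0,T]$, is $O(1/K)$ when $K\le M^4$.
The bound is uniform in $M$, although each individual makes of the order of $M^2$ jumps. Thus,
for large $K$, repulsion alone does not separate the species on any spatial scale.

With competition, \eqref{eq:SKT2} can have non-constant steady states when cross-diffusion is
large \cite{MK,LN}. Those on an interval with Neumann conditions extend to a circle by
reflection. A population started near such a state follows it on every bounded time interval.

\subsection{Three species in a cycle}\label{sec:cycle}

Our proof of Theorem~\ref{thm:main} works for any $n$ if, for each value $u$ taken by the
solution, there is a positive definite matrix $S$ as in Definition~\ref{def:mono} below. In
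particular, $(U-u)\cdot S(A(U)-A(u))$ must be non-negative for all $U\in[0,\infty)^n$. This
can fail for three species, which is why Theorem~\ref{thm:many} needs a different argument.

Take $A_i(u)=u_i(\sigma+u_{i+1})$, with indices modulo $3$, and $u=(1,1,1)$. Averaging over
cyclic permutations, we may suppose that $S=I+\beta J$, where all entries of $J$ equal one. For
$U=(sL,L,0)$ the expression above is $s(s+\beta(1+s))L^3+O(L^2)$. Letting $L\to\infty$ and then
$s\downarrow0$ forces $\beta\ge0$. But for $U=(4,0,0)$ it equals
$\sigma(11+\beta)-(1+3\beta)$, which is then negative if $\sigma<1/11$.

\section{Heuristics}\label{sec:heur}

Nothing in this section is used in the proofs. We ignore births and deaths.

The density at a site changes by $1/K$ at a rate of order $KM^2$. If we measure the error by a
local functional, such as $\|w\|_2^2$ or the relative entropy associated with \eqref{eq:SKT2},
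these jumps contribute a second order term of size $M^2/K$. Such a functional is therefore of
direct use only when $K\gg M^2$. The negative norm registers that a jump moves mass by only
$1/M$, and the corresponding term is of size $1/K$. If $u$ is constant, $S$ is a constant
positive definite matrix, and terms of lower order are dropped, then
\[
\frac d{dt}\,\IE\|S^{1/2}w\|_{-1}^2\approx-2\,\IE\big\langle U-u,\,S(A(U)-A(u))\big\rangle+O(1/K).
\]
We need the first term on the right to be negative. When $K$ grows slowly there are always sites
at which $U$ is far from $u$, so it is not enough to check this for $U$ close to $u$.

Diagonal matrices do not suffice. Take $\sigma_1=\sigma_2=\sigma$, $a_{12}=a_{21}=1$,
$a_{11}=a_{22}=0$ and $u=(1,1)$. By symmetry we may take $S=I$, and $U=(4,0)$ gives
$(U-u)\cdot(A(U)-A(u))=10\sigma-2$, which is negative for small $\sigma$. The trouble occurs
where one species is in excess and the other is depleted, and such configurations are detected
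by $w_1-w_2$. Moreover, the cross-diffusion terms cancel in $A_1-A_2$. This suggests adding a
multiple of $\|w_1-w_2\|_{-1}^2$. If the two species have different motilities, too large a
multiple causes a new problem where $w_1$ and $w_2$ have the same sign. We shall see that there
is always a multiple that meets both requirements.

When $u$ is not constant, neither is $S$. The derivatives of $S$, and the competition terms,
produce errors that are cubic in $w$. They can be absorbed as long as the potential $Gw$ is
uniformly small. This is a much weaker requirement than uniform smallness of $w$. We verify it
by showing that, up to small errors, $Gw$ is a subsolution of a heat equation, because every
individual of species $i$ moves at rate at least $\sigma_i$.

\section{Monotonicity about a point}\label{sec:mono}

In this section $u$ and $U$ are points of $[0,\infty)^n$. We write $w=U-u$ and $F=A(U)-A(u)$,
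so that
\begin{equation}\label{eq:F}
F_i=\mu_i(U)w_i+u_i\sum_ja_{ij}w_j .
\end{equation}

\begin{definition}\label{def:mono}
We say that $A$ is \emph{monotone about} $u$ if there are a symmetric positive definite matrix
$S$ and a constant $c>0$ such that
\begin{align}
(U-u)\cdot S\big(A(U)-A(u)\big)&\ge c|U-u|^2&&\text{for all }U\in[0,\infty)^n,\label{eq:mono}\\
v\cdot SA'(u)v&\ge c|v|^2&&\text{for all }v\in\IR^n.\label{eq:monolin}
\end{align}
\end{definition}

If all coordinates of $u$ are positive, \eqref{eq:monolin} follows from \eqref{eq:mono} by
letting $U\to u$.

\begin{proposition}\label{prop:mono}
If $n=2$, then $A$ is monotone about every point of $[0,\infty)^2$.
\end{proposition}

\begin{proof}
Put $\lambda_i=\sigma_i+a_{ii}(U_i+u_i)$ and $m=U_1U_2-u_1u_2$. Then
\[
F_1=\lambda_1w_1+a_{12}m,\qquad F_2=\lambda_2w_2+a_{21}m .
\]

Suppose first that $a_{21}u_2=0$. Since $m=U_2w_1+u_1w_2=U_1w_2+u_2w_1$, we have
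$F=(\ell_1w_1+a_{12}u_1w_2,\ \ell_2w_2)$ with $\ell_i\ge\sigma_i$. The vector $A'(u)w$ has the
same form for every $w\in\IR^2$. Both inequalities therefore hold with $S=\mathrm{diag}(1,L)$
and $L$ large. The case $a_{12}u_1=0$ is symmetric.

Now suppose that $a_{12}$, $a_{21}$, $u_1$ and $u_2$ are all positive. With
$\Theta=\mathrm{diag}(a_{21},a_{12})$, the map $\Theta A(\Theta^{-1}\,\cdot\,)$ is of the same
form as $A$, with both cross-diffusion coefficients equal to one. If $S$ works for this map at
$\Theta u$, then $\Theta S\Theta$ works for $A$ at $u$. So we may assume that
$a_{12}=a_{21}=1$. Define
\begin{equation}\label{eq:S}
\Sigma=\sigma_1+\sigma_2+a_{11}u_1+a_{22}u_2,\qquad k=\frac{u_1u_2}{\Sigma},\qquad
S=\begin{pmatrix}u_2+k&-k\\-k&u_1+k\end{pmatrix}.
\end{equation}
This matrix is positive definite, and
\begin{equation}\label{eq:expand}
w\cdot SF=(u_2+k)\lambda_1w_1^2+(u_1+k)\lambda_2w_2^2
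+\Big\{m(u_2w_1+u_1w_2)-k(\lambda_1+\lambda_2)w_1w_2\Big\}.
\end{equation}
The first two terms add up to at least $\sigma_1u_2w_1^2+\sigma_2u_1w_2^2$, so it suffices to
show that the term in braces is non-negative.

Let $y=w_1/u_1$ and $z=w_2/u_2$, so that $y,z\ge-1$. Let $\alpha=a_{11}u_1/\Sigma$ and
$\beta=a_{22}u_2/\Sigma$. We have $m=u_1u_2(y+z+yz)$ and
$\lambda_1+\lambda_2=\Sigma\,[1+\alpha(1+y)+\beta(1+z)]$. The term in braces is therefore
$(u_1u_2)^2Q(\alpha,\beta)$, where
\[
Q(\alpha,\beta)=(y+z+yz)(y+z)-\big[1+\alpha(1+y)+\beta(1+z)\big]yz .
\]
Now $Q$ is affine in $(\alpha,\beta)$, and $(\alpha,\beta)$ lies in the triangle with vertices
$(1,0)$, $(0,1)$ and $(0,0)$. At these vertices,
\begin{gather*}
Q(1,0)=y^2+(1+y)z^2,\qquad Q(0,1)=z^2+(1+z)y^2,\\
Q(0,0)=(1+z)y^2+(1+y)z^2+yz .
\end{gather*}
The first two are non-negative, and so is the third if $yz\ge0$. If $yz<0$, then by symmetry we
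may suppose that $-1\le z<0$. Since $y^2+yz\ge-z^2/4$,
\[
Q(0,0)=(1+z)(y^2+yz)+z^2\ge\tfrac34z^2\ge0 .
\]
This proves \eqref{eq:mono}, and hence \eqref{eq:monolin}.
\end{proof}

We need the matrix to depend smoothly on the point, and a slightly stronger lower bound.

\begin{lemma}\label{lem:select}
Suppose that $A$ is monotone about every point of a compact set
$\mathcal K\subset[0,\infty)^n$. There are $c_0>0$ and a smooth map $S$, from a neighbourhood
of $\mathcal K$ to the symmetric positive definite matrices, such that
\begin{equation}\label{eq:coercive}
w\cdot S(u)F\ge c_0\sum_i\mu_i(U)w_i^2\qquad\text{for all }u\in\mathcal K,\ U\in[0,\infty)^n .
\end{equation}
\end{lemma}

\begin{proof}
Let $S^*$ and $c^*$ be associated with $u^*\in\mathcal K$ by Definition~\ref{def:mono}. We claim
that \eqref{eq:mono} holds with the same matrix, and a smaller constant, for all $u$ near $u^*$.
Since $F=A'(u)w+O(|w|^2)$, \eqref{eq:monolin} provides $\eta\in(0,1)$ such that
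$w\cdot S^*F\ge c^*|w|^2/2$ whenever $|u-u^*|\le\eta$ and $|w|\le\eta$. Suppose instead that
$|w|\ge\eta$ and $|u-u^*|\le\eta/2$. Then $|U-u^*|\ge|w|/2$ and $1+|U|^2\le C_\eta|w|^2$. For
fixed $U$, the gradient of $w\cdot S^*F$ with respect to $u$ is $O(1+|U|^2)$. Comparing with the
value at $u^*$ gives
\[
w\cdot S^*F\ge\big(c^*/4-C'_\eta|u-u^*|\big)|w|^2,
\]
which proves the claim.

Cover $\mathcal K$ by finitely many such neighbourhoods, and average their matrices with a smooth
partition of unity. As \eqref{eq:mono} is linear in $S$, this gives a smooth map $\tilde S$ with
$w\cdot\tilde S(u)F\ge c|w|^2$ for $u\in\mathcal K$. By \eqref{eq:F},
$w\cdot F\ge\sum_i\mu_i(U)w_i^2-C|w|^2$. So $S=\tilde S+(c/C)I$ satisfies \eqref{eq:coercive}.
\end{proof}

\section{Proofs for two species}\label{sec:two}

\subsection{Preliminaries}

This subsection applies for every $n$. Write $\mathbf e_i$ for the $i$th basis vector of $\IR^n$.
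The process $U$ changes by $K^{-1}(\ind_{x+e/M}-\ind_x)\mathbf e_i$ at rate $KM^2A_i(U(x))$, by
$K^{-1}\ind_x\mathbf e_i$ at rate $Kb_iU_i(x)$, and by $-K^{-1}\ind_x\mathbf e_i$ at rate
$KD_i(U(x))$. Hence
\begin{equation}\label{eq:dU}
dU=\big(\Delta_MA(U)+R(U)\big)dt+dW ,
\end{equation}
where $W$ is a martingale of finite variation with $W_0=0$. For a bounded deterministic function
$h_s(y)$, the martingale $\int_0^t\sum_yh_s(y)\,dW_i(s,y)$ has jumps of size at most $2\sup|h|/K$,
and its predictable quadratic variation is
\begin{equation}\label{eq:bracket}
\frac1K\int_0^t\sum_y\Big\{|\nabla h_s|^2A_i(U_s)+h_s^2\big(b_iU_i(s,\cdot)+D_i(U_s)\big)\Big\}(y)\,ds .
\end{equation}
We shall use Bernstein's inequality for martingales \cite[Lemma 2.1]{vdG}. If a martingale $N$
starts from zero, has jumps of size at most $b$, and has predictable quadratic variation at most $v$,
then
\begin{equation}\label{eq:bernstein}
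\IP\Big\{\sup_t|N_t|\ge a\Big\}\le2\exp\Big(-\frac{a^2}{2(v+ab)}\Big).
\end{equation}

Put $F=A(U)-A(u)$, $H=R(U)-R(u)$ and $r=\Delta_MA(u)-\Delta A(u)$. Subtracting \eqref{eq:SKT} from
\eqref{eq:dU},
\begin{equation}\label{eq:dw}
dw=(\Delta_MF+H+r)\,dt+dW .
\end{equation}
Since $A$ and $R$ are quadratic and $u$ is a classical solution,
\begin{equation}\label{eq:FH}
|F|+|H|\le C(|w|+|w|^2),\qquad |r|\le CM^{-2}.
\end{equation}
We write $Gf(x)=\sum_yg(x-y)f(y)$. The kernel $g$ is non-negative and even, it sums to one, and
\begin{equation}\label{eq:DG}
\Delta_MG=P_1-I .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

We use the hypothesis $n=2$ only through Proposition~\ref{prop:mono}. Put
\[
\kappa=\frac1K+\frac1{M^4},\qquad X_t=\|w_t\|_{-1}^2+\int_0^t\|w_s\|_2^2\,ds .
\]
The proof has three ingredients. The first controls the error until $Z$ ceases to be small.

\begin{lemma}[Energy estimate]\label{lem:energy}
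There are $z_*\in(0,1)$ and $K_0$ with the following property. Let
$\zeta=\inf\{t\le T:Z_t\ge z_*\}$, with $\inf\emptyset=\infty$. For $K\ge K_0$, $t\le T$ and $a>0$,
\[
\IE X_{t\wedge\zeta}\le C(Z_0^2+\kappa),\qquad
\IP\Big\{\sup_{s\le T\wedge\zeta}X_s\ge a^2\Big\}\le C(Z_0^2+\kappa)/a^2 .
\]
\end{lemma}

The second says that this is unlikely to happen before time $T$.

\begin{lemma}\label{lem:exit}
There are $\theta\in(0,z_*)$ and $M_0$ such that, if $K\ge K_0$, $M\ge M_0$ and $Z_0\le\theta$, then
$\IP\{\zeta\le T\}\le C(Z_0^2+\kappa)$.
\end{lemma}

The third is a stochastic form of the duality estimate of \cite{PS}.

\begin{lemma}\label{lem:apriori}
For every deterministic initial configuration and $t\le T$,
\[
\IE\Big[\|U_t\|_{-1}^2+\int_0^t\|U_s\|_2^2\,ds\Big]\le C\big(1+\|U_0\|_{-1}^3\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $K<K_0$, $M<M_0$ or $Z_0>\theta$, then $\varepsilon\ge c(1+Z_0^3)$. In that case \eqref{eq:main}
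follows from Lemma~\ref{lem:apriori}, and \eqref{eq:mainsup} is trivial.

Otherwise, \eqref{eq:mainsup} follows from Lemmas~\ref{lem:energy} and~\ref{lem:exit}. Moreover
$\zeta>0$, and one transition changes $\|U\|_{-1}$ by at most $2$, so $\|U_\zeta\|_{-1}\le C$ on
$\{\zeta\le T\}$. The strong Markov property and Lemma~\ref{lem:apriori} give
\[
\IE X_t\le\IE X_{t\wedge\zeta}+C\,\IP\{\zeta\le t\}\le C(Z_0^2+\kappa),
\]
which proves \eqref{eq:main}.
\end{proof}

\subsection{The energy estimate}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
Apply Lemma~\ref{lem:select} to the range of $u$, and put $V(t,x)=S(u(t,x))^{1/2}$. The matrices $V$,
$V^{-1}$, $\partial_tV$, $\nabla_eV$ and $\Delta_MV$ are bounded uniformly in $M$. Define
\[
\cE=\|Vw\|_{-1}^2,\qquad \psi=G(Vw),\qquad \xi=|\psi|+|P_1(Vw)|,\qquad
\cD=\sum_i\langle\mu_i(U),w_i^2\rangle .
\]
Then $\|w\|_2^2\le C\cD$, and Lemma~\ref{lem:G} gives
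\begin{equation}\label{eq:psi}
c\|w\|_{-1}^2\le\cE\le C\|w\|_{-1}^2,\qquad \|\xi\|_2^2+\|\nabla\psi\|_2^2\le C\cE,\qquad
\|\xi\|_\infty\le CZ .
\end{equation}
Since $\cE$ is a quadratic function of $U$,
\begin{equation}\label{eq:gen}
(\partial_t+\cL)\cE=2\langle\Delta_M(V\psi),F\rangle+2\langle V\psi,H+r\rangle
+2\langle\psi,(\partial_tV)w\rangle+\mathcal I ,
\end{equation}
where $\mathcal I$ is the sum, over all transitions $U\to U+\delta U$, of the rate multiplied by
$\|V\delta U\|_{-1}^2$.

\emph{The second order term.} Consider a jump of species $i$ from $x$ to $y=x+e/M$, and write
$v_x=V(t,x)\mathbf e_i$. By Lemma~\ref{lem:G}(a),
\[
\|V\delta U\|_{-1}^2=\frac{g(0)|v_y-v_x|^2+2\big(g(0)-g(e/M)\big)\,v_x\cdot v_y}{K^2M^d}
\le\frac{C}{K^2M^{d+2}} .
\]
For a birth or a death, $\|V\delta U\|_{-1}^2\le CK^{-2}M^{-d}$. Multiplying by the rates and summing,
\begin{equation}\label{eq:ito}
\mathcal I\le\frac CK\big(1+\|w\|_2^2\big)\le\frac CK(1+\cD).
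\end{equation}

\emph{The main term.} The discrete product rule and \eqref{eq:DG} give
\[
\Delta_M(V\psi)=-V^2w+VP_1(Vw)+\sum_e\nabla_eV\,\nabla_e\psi+(\Delta_MV)\psi .
\]
Since $V^2=S(u)$, inequality \eqref{eq:coercive} yields
\begin{equation}\label{eq:mainterm}
\langle\Delta_M(V\psi),F\rangle\le-c_0\cD+C\langle|F|,\xi\rangle+C\langle|F|,|\nabla\psi|\rangle .
\end{equation}

\emph{The errors.} By \eqref{eq:FH} and \eqref{eq:psi}, the terms without a gradient satisfy
\begin{equation}\label{eq:err1}
\big\langle|F|+|H|+|w|+|r|,\,\xi\big\rangle\le C\cD^{1/2}\cE^{1/2}+CZ\cD+CM^{-2}\cE^{1/2}.
\end{equation}
For the term with a gradient, \eqref{eq:F} and the bounds $\sigma_i\le\mu_i(U)\le C(1+|w|)$ show that
$|F|^2\le C(1+|w|)\sum_i\mu_i(U)w_i^2$. Hence
\[
\langle|F|,|\nabla\psi|\rangle\le C\cD^{1/2}\big\langle1+|w|,|\nabla\psi|^2\big\rangle^{1/2}.
\]
By Lemma~\ref{lem:GN}, and since $\Delta_M\psi=(P_1-I)(Vw)$,
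\[
\langle|w|,|\nabla\psi|^2\rangle\le\|w\|_2\|\nabla\psi\|_4^2
\le C\|w\|_2\|\psi\|_\infty\|\Delta_M\psi\|_2\le CZ\cD .
\]
Therefore
\begin{equation}\label{eq:err2}
\langle|F|,|\nabla\psi|\rangle\le C\cD^{1/2}\cE^{1/2}+CZ^{1/2}\cD .
\end{equation}

Substituting \eqref{eq:ito}--\eqref{eq:err2} into \eqref{eq:gen} and using Young's inequality,
\[
(\partial_t+\cL)\cE\le-\Big(c_0-C\big(Z+Z^{1/2}+K^{-1}\big)\Big)\cD+C\cE+C\kappa .
\]
Choose $z_*$ small and $K_0$ large. For $K\ge K_0$ and $t<\zeta$ the right hand side is then at most
$-c_1\|w\|_2^2+C_1\cE+C_1\kappa$. It follows that
\[
Y_t=e^{-C_1t}\cE_t+c_1e^{-C_1T}\int_0^t\|w_s\|_2^2\,ds+C_1\kappa(T-t),
\]
stopped at $\zeta$, is a non-negative supermartingale on $[0,T]$. We have $X_t\le CY_t$ and
$Y_0\le C(Z_0^2+\kappa)$. This gives the first claim, and the maximal inequality gives the second.
\end{proof}

\subsection{Uniform control of the potential}

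Put $N=GW$. We first show, path by path, that $Z$ is small whenever $X$ and $N$ are.

\begin{lemma}\label{lem:pathwise}
Let $\eta,\theta\in(0,1)$ and $t\le T$. If $Z_0\le\theta$, $X_t\le\theta^2$ and
$\sup_{s\le t}\|N_s\|_\infty\le\theta/\log M$, then
\[
Z_t\le C(\eta+M^{-2})+C_\eta\theta ,
\]
where $C$ depends on neither $\eta$ nor $\theta$, and $C_\eta$ does not depend on $\theta$.
\end{lemma}

\begin{proof}
Since $\|w_t\|_{-1}\le\theta$, it is enough to bound $\varphi=Gw_i$ from both sides, for each $i$.
Densities are non-negative, so $w_i\ge-C$. Splitting the integral that defines $G$ at $\eta$, and using
Lemma~\ref{lem:G}(b),
\[
\varphi_t\ge-C\eta-\|P_\eta w_t\|_\infty\ge-C\eta-C_\eta\theta .
\]

For the upper bound let $v=\min(|w|,1)$. We have $U_iU_j-u_iu_j\ge-Cv$, because the left hand side is
$O(|w|)$ when $|w|\le1$, and is always at least $-u_iu_j$. Consequently
\[
F_i-\sigma_iw_i\ge-Cv,\qquad H_i\le\rho_iw_i+Cv .
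\]
By \eqref{eq:DG},
\[
G\Delta_MF_i=\sigma_i\Delta_M\varphi+(P_1-I)(F_i-\sigma_iw_i).
\]
By \eqref{eq:smooth} and \eqref{eq:FH}, $\|P_1(F_i-\sigma_iw_i)\|_\infty\le C(\|w\|_2+\|w\|_2^2)$. Now apply
$G$ to \eqref{eq:dw}, and write $\mathcal A=\sigma_i\Delta_M+\rho_i$. The function $\varphi-N_i$ is
absolutely continuous in time, and
\[
\partial_t(\varphi-N_i)\le\mathcal A(\varphi-N_i)+\mathcal AN_i+Cf,\qquad
f=v+Gv+\|w\|_2+\|w\|_2^2+M^{-2}.
\]
The semigroup $e^{s\mathcal A}=e^{\rho_is}P_{\sigma_is}$ preserves positivity, so
\[
\varphi_t\le e^{t\mathcal A}\varphi_0+N_i(t)+\int_0^t\mathcal Ae^{(t-s)\mathcal A}N_i(s)\,ds
+C\int_0^te^{(t-s)\mathcal A}f_s\,ds .
\]
The first two terms are at most $C\theta$. By Lemma~\ref{lem:heat}, the norm of
$\mathcal Ae^{s\mathcal A}$ on bounded functions is at most $C/(s+M^{-2})$ for $s\le T$. Its integral is
at most $C\log M$, so the third term is also at most $C\theta$.

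In the last term, the part of $f$ that is constant in space contributes at most $C(\theta+M^{-2})$. The
part $v+Gv$ is bounded by $2$, so times $s\ge t-\eta$ contribute at most $C\eta$. For $s<t-\eta$,
\eqref{eq:smooth} gives $\|e^{(t-s)\mathcal A}(v_s+Gv_s)\|_\infty\le C_\eta\|w_s\|_2$, so these times
contribute at most $C_\eta\theta$.
\end{proof}

It remains to bound $N$. Its quadratic variation involves the jump and death rates, on which we have no
pointwise bound. Their time integrals, however, can be read off from the equation for $GU$.

\begin{proof}[Proof of Lemma~\ref{lem:exit}]
Choose first $\eta$, and then $\theta\in(0,z_*)$ and $M_0$, so that the bound in
Lemma~\ref{lem:pathwise} is less than $z_*$ for $M\ge M_0$. Consider the events
\[
\Omega_1=\Big\{\sup_{t\le T\wedge\zeta}X_t\le\theta^2\Big\},\qquad
\Omega_2=\Big\{\sup_{t\le T\wedge\zeta}\|N_t\|_\infty\le\frac{\theta}{\log M}\Big\}.
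\]
On $\{\zeta\le T\}$, right continuity gives $Z_\zeta\ge z_*$. By Lemma~\ref{lem:pathwise}, this event is
therefore disjoint from $\Omega_1\cap\Omega_2$. Lemma~\ref{lem:energy} gives
$\IP(\Omega_1^c)\le C(Z_0^2+\kappa)$, so it suffices to prove that
$\IP(\Omega_1\setminus\Omega_2)\le C/K$.

Let $\tau$ be the minimum of $T$, $\zeta$, the first time that $\int_0^t\|w_s\|_2^2ds\ge1$, and the first
time that $\|N_t\|_\infty\ge\theta/\log M$. On $\Omega_1\setminus\Omega_2$ we have
$\|N_\tau\|_\infty\ge\theta/\log M$. Apply $G$ to \eqref{eq:dU}, use \eqref{eq:DG}, and move the negative
terms to the left:
\[
GU_i(t)+\int_0^t\big\{A_i(U_s)+GD_i(U_s)\big\}ds
=GU_i(0)+\int_0^t\big\{P_1A_i(U_s)+b_iGU_i(s)\big\}ds+N_i(t).
\]
For $t<\tau$ the right hand side is at most $C$ at every site. Indeed, $GU_i(s)\le C+Z_s\le C$ for
$s<\zeta$, while $\|P_1A_i(U_s)\|_\infty\le C(1+\|w_s\|_2^2)$ and $|N_i(t)|\le1$. All terms on the left are
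non-negative. Letting $t\uparrow\tau$, we obtain
\begin{equation}\label{eq:rates}
\max_{x\in\IT_M}\int_0^\tau\big\{A_i(U_s)+GD_i(U_s)+b_iGU_i(s)\big\}(x)\,ds\le C .
\end{equation}

Fix $x$ and take $h=g(x-\cdot)$ in \eqref{eq:bracket}. By Lemma~\ref{lem:G}(a), $\sum_y|\nabla h|^2\le C/M$
and $h^2\le Ch/M$. Together with \eqref{eq:rates}, this shows that $N_i(\cdot\wedge\tau,x)$ has predictable
quadratic variation at most $C/(KM)$. Its jumps are also at most $C/(KM)$. By \eqref{eq:bernstein} and a
union bound over $i$ and $x$,
\[
\IP(\Omega_1\setminus\Omega_2)\le2nM^d\exp\Big(-\frac{cKM}{(\log M)^2}\Big)
\le CM^d\big(K\sqrt M\big)^{-2d}\le\frac CK . \qedhere
\]
\end{proof}

\subsection{The a priori bound}

\begin{proof}[Proof of Lemma~\ref{lem:apriori}]
Let $\nu=\sum_iU_i$, $m=\langle\nu,1\rangle$ and $p=\sum_iA_i(U)$. Then $c\nu\le p\le C(\nu+\nu^2)$. Since
$g\ge0$, deaths can only decrease $\|\nu\|_{-1}^2$. Treating jumps and births as in \eqref{eq:gen} and
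\eqref{eq:ito},
\[
\cL\|\nu\|_{-1}^2\le2\langle p,P_1\nu-\nu\rangle+C\|\nu\|_{-1}^2+C\langle p,1\rangle
\le-2\langle p,\nu\rangle+C\|\nu\|_{-1}^2+C_2(1+m)\langle p,1\rangle ,
\]
where we used $\|P_1\nu\|_\infty\le Cm$. At each site $C_2(1+m)p\le p\nu+C(1+m)^3$, as one sees by considering
whether or not $\nu\ge C_2(1+m)$. Also $\cL(1+m)^3\le C(1+m)^3$, since $m$ increases only through births, in
steps of $K^{-1}M^{-d}\le1$. Thus $\Psi=\|\nu\|_{-1}^2+(1+m)^3$ satisfies
\[
\cL\Psi\le-c\|\nu\|_2^2+C\Psi .
\]
Gronwall's inequality gives $\IE[\Psi_t+\int_0^t\|\nu_s\|_2^2ds]\le C\Psi_0$. To finish, note that
$m\le\|\nu\|_{-1}$, and that $\|U_i\|_{-1}\le\|\nu\|_{-1}$ because $g\ge0$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
By conditioning we may take the initial configuration to be deterministic. Choose $i$ such that $u_i$ is not
identically zero. The function $\Phi(s)=\sqrt{1+s^2}-1$ is convex, with $0\le\Phi(s)\le s^2$,
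$|\Phi'(s)|\le\min(|s|,1)$, and $\Phi''\ge c$ on $[-2,2]$. Let $\mathcal J=\langle\Phi(w_i),1\rangle$. By
convexity, every second order term in $\cL\mathcal J$ is non-negative. Keeping only those that arise at a site
with $|w_i|\le1$ when an individual jumps away from it,
\[
(\partial_t+\cL)\mathcal J\ge\langle\Phi'(w_i),\Delta_MF_i+H_i+r_i\rangle
+\frac{cM^2}{K}\big\langle U_i,\ind_{\{|w_i|\le1\}}\big\rangle .
\]
For any sites $x$ and $y$, \eqref{eq:FH} gives
$|\Phi'(w_i(x))|\,(|F(y)|+|H(y)|)\le C(|w(x)|^2+|w(y)|^2)$. Furthermore
$U_i\ind_{\{|w_i|\le1\}}\ge u_i-C|w|$, and $|r|\le CM^{-2}\le CM^2/K$. Hence
\[
M^{-2}(\partial_t+\cL)\mathcal J\ge\frac cK\langle u_i,1\rangle-C\|w\|_2^2-\frac CK\|w\|_2 .
\]
Multiply by $t(T-t)$, take expectations, and integrate over $[0,T]$. Write
$\omega^2=\IE\int_0^T\|w_t\|_2^2dt$. After an integration by parts the left hand side is at most $C\omega^2$.
For large $M$ we have $\int_0^Tt(T-t)\langle u_i,1\rangle\,dt\ge c$, and so
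\[
\frac cK\le C\omega^2+\frac{C\omega}K .
\]
Either $\omega\ge c/(2C)$, or $\omega^2\ge c/(2CK)$. As $K\ge1$, the result follows in both cases.
\end{proof}

\section{Proof for any number of species}\label{sec:many}

Here we freeze the coefficients of the linearised equation and work in the uniform norm. The eigenvalue bound
in the next proof is the known normal ellipticity of the SKT system; see \cite{CJ21}. We write $|y|$ for the
distance from $y$ to the origin of the torus, and $\Gamma*f(x)=\sum_y\Gamma(x-y)f(y)$.

\begin{lemma}\label{lem:matrix}
Let $B=A'(u(t,x))$ for some $(t,x)$, and let $\Gamma_s$ be the matrix-valued convolution kernel of
$\exp(sB\Delta_M)$. Uniformly in $(t,x)$,
\begin{gather*}
\sum_y|\Gamma_s(y)|\le C,\qquad \sum_y|\Delta_M\Gamma_s(y)|\le\frac{C}{s+M^{-2}},\qquad
\sum_y|y|\,|\Delta_M\Gamma_s(y)|\le\frac C{\sqrt s},\\
\int_0^T\sum_y|\nabla\Gamma_s(y)|^2\,ds\le C .
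\end{gather*}
\end{lemma}

\begin{proof}
The entries of $A'(u)$ are $\mu_i(u)\delta_{ij}+u_ia_{ij}$. If all $u_i$ are positive, this matrix is similar to
the one with entries $\mu_i(u)\delta_{ij}+a_{ij}u_j$. By Gershgorin's theorem its eigenvalues have real part at
least $\min_i\sigma_i$, and by continuity the same holds for all $u\in[0,\infty)^n$. The matrices $B$ form a compact
set, so a single contour in the open right half-plane surrounds all their spectra, and their resolvents are uniformly
bounded on it. In the notation of Lemma~\ref{lem:heat}, Cauchy's formula gives
\[
\Gamma_s(y)=\frac1{2\pi\mathrm i}\oint p_{zs}(y)\,(z-B)^{-1}dz .
\]
The first three bounds now follow from that lemma. Cauchy's formula also gives
$|e^{-s\lambda B}|\le Ce^{-cs\lambda}$ for $\lambda\ge0$. By Plancherel's identity,
$\sum_y|\nabla\Gamma_s(y)|^2\le CM^{-d}\sum_\lambda\lambda e^{-2cs\lambda}$, where $\lambda$ runs over the $M^d$
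eigenvalues of $-\Delta_M$. Integrating in $s$ gives the last bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Let $L\ge2$ be a constant to be chosen, and suppose that $\delta\log M\le L^{-2}$. In particular $L\delta\le1$. The
constants below do not depend on $L$. Let $\tau=\inf\{t\le T:\|w_t\|_\infty\ge L\delta\}$, so that $|U|\le C$ before
time $\tau$, and put $\omega(t)=\sup_{s\le t\wedge\tau}\|w_s\|_\infty$.

Fix $(t,x)$ and take $B$ and $\Gamma$ as in Lemma~\ref{lem:matrix}. On $\{t\le\tau\}$, Duhamel's formula for
\eqref{eq:dw} reads
\[
w_t(x)=\Gamma_t*w_0(x)+\int_0^t\Big\{(\Delta_M\Gamma_{t-s})*(F_s-Bw_s)+\Gamma_{t-s}*(H_s+r_s)\Big\}(x)\,ds+\Xi(t,x),
\]
where $\Xi(t,x)=\int_0^{t\wedge\tau}\Gamma_{t-s}*dW_s(x)$. Taylor's formula gives
\[
|F_s(y)-Bw_s(y)|\le C\big(|y-x|+t-s\big)\|w_s\|_\infty+C\|w_s\|_\infty^2 .
\]
By Lemma~\ref{lem:matrix} we conclude that, on $\{t\le\tau\}$,
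\begin{equation}\label{eq:duhamel}
|w_t(x)|\le C\delta+CL^2\delta^2\log M+C\int_0^t\frac{\omega(s)}{\sqrt{t-s}}\,ds+|\Xi(t,x)| .
\end{equation}
By our assumption on $\delta$, the second term is at most $C\delta$.

By \eqref{eq:bracket} and Lemma~\ref{lem:matrix}, each coordinate of $\Xi(t,x)$ is the terminal value of a martingale
whose jumps and predictable quadratic variation are at most $C/K$. Thus \eqref{eq:bernstein} gives
\[
\IP\{|\Xi(t,x)|\ge a\}\le2n\exp\big(-cKa^2/(1+a)\big).
\]
Divide $[0,T]$ into $J=\lceil(KM)^{2d+5}\rceil$ equal intervals, and take $a$ to be a large constant multiple of
$\sqrt{\log(KM)/K}\le\delta\le1$. A union bound shows that, with probability at least $1-C/(KM)$, we have
$|\Xi(t,x)|\le C\delta$ for all sites $x$ and all endpoints $t$ of these intervals.

Before $\tau$ the total transition rate is at most $CKM^{d+2}$. The probability that some interval contains two
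transitions occurring no later than $\tau$ is therefore at most $C(KM^{d+2})^2/J\le C/(KM)$. If there is no such
interval then, up to time $\tau$, $w$ varies by at most $1/K+C/J\le C\delta$ in the uniform norm within each interval.

Suppose that both good events occur. As $\omega$ is non-decreasing, so is the integral in \eqref{eq:duhamel}, and we
obtain
\[
\omega(t)\le C\delta+C\int_0^t\frac{\omega(s)}{\sqrt{t-s}}\,ds\qquad\text{for all }t\le T .
\]
Choose $\beta$ with $C\int_0^\infty e^{-\beta s}s^{-1/2}ds\le1/2$. Then
$\sup_{t\le T}e^{-\beta t}\omega(t)\le2C\delta$, so $\omega(T)\le C_3\delta$ with $C_3$ independent of $L$. Take
$L=C_3+2$. Since $\omega(T)\ge L\delta$ on $\{\tau\le T\}$, we must have $\tau>T$, and hence
$\sup_{t\le T}\|w_t\|_\infty\le C_3\delta$. The assertion about Poisson configurations was deduced from this in
Section~\ref{sec:examples}.
\end{proof}

\appendix

\section{Technical lemmas}

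These estimates are standard. We include proofs because we need them uniformly in $M$. The eigenvalues of $-\Delta_M$
are
\[
\lambda_k=4M^2\sum_{j=1}^d\sin^2(\pi k_j/M)\ge16|k|^2,\qquad k\in\IZ^d\cap(-M/2,M/2]^d,
\]
and $\|\nabla f\|_2^2=-2\langle f,\Delta_Mf\rangle$.

\begin{lemma}\label{lem:heat}
Let $p_{zs}$ be the convolution kernel of $e^{zs\Delta_M}$, and let $\ell=(s+M^{-2})^{1/2}$. Uniformly in $s>0$ and in
$z$ in a compact subset of the open right half-plane,
\[
\sum_y\Big\{|p_{zs}|+\ell\,|\nabla p_{zs}|+\ell^2|\Delta_Mp_{zs}|+\ell\,|y|\,|\Delta_Mp_{zs}|\Big\}(y)\le C .
\]
Moreover, for $q\ge1$,
\begin{equation}\label{eq:smooth}
\|P_sf\|_\infty\le C\big(1+s^{-d/(2q)}\big)\|f\|_q .
\end{equation}
\end{lemma}

\begin{proof}
Put $t=M^2s$. The kernel $p_{zs}$ is the periodisation of a product of $d$ copies of the sequence on $\IZ$ with Fourier
transform $e^{-zt(2-2\cos\vartheta)}$. For $j\le2$, let $\pi_j$ be the $j$th difference of this sequence. For $m\le2$ and
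$|\vartheta|\le\pi$, the $m$th derivative of the Fourier transform of $\pi_j$ is at most
$C(1+t)^{(m-j)/2}e^{-ct\vartheta^2}$ in modulus. Plancherel's identity gives
$\sum_kk^{2m}|\pi_j(k)|^2\le C(1+t)^{m-j-1/2}$. The Cauchy--Schwarz inequality with weight $1+k^2/(1+t)$ then gives
\[
\sum_k|k|^l|\pi_j(k)|\le C(1+t)^{(l-j)/2},\qquad l=0,1 .
\]
Since $1+t=M^2\ell^2$, the first claim follows on taking products, rescaling and periodising. For the second,
$p_s(y)\le M^{-d}\sum_ke^{-s\lambda_k}\le CM^{-d}(1+s^{-d/2})$, and we apply Jensen's inequality.
\end{proof}

\begin{lemma}\label{lem:G}
The following hold uniformly in $M$.
\begin{enumerate}
\item[(a)] $\max g\le C/M$, $\ \sum_y|\nabla g(y)|^2\le C/M$, and $0\le g(0)-g(e/M)\le M^{-2}$.
\item[(b)] $\|f\|_{-1}\le\|f\|_2$, $\ \|Gf\|_2^2+\|\nabla Gf\|_2^2\le3\|f\|_{-1}^2$, and
$\|P_sf\|_\infty\le C_s\|f\|_{-1}$ for $s>0$.
\item[(c)] If $V$ is a matrix-valued function such that $V$, $\nabla_eV$ and $\Delta_MV$ are bounded, then, with $C$
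depending on these bounds,
\[
\|Vf\|_{-1}\le C\|f\|_{-1},\qquad \|G(Vf)\|_\infty\le C\big(\|Gf\|_\infty+\|f\|_{-1}\big).
\]
The first inequality does not require the bound on $\Delta_MV$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The kernel $p_s$ is a product of one-dimensional kernels, each at most $\min\{1,CM^{-1}(1+s^{-1/2})\}$. Integrating
in $s$ gives $g\le C/M$. By \eqref{eq:DG}, $-\Delta_Mg=\ind_0-p_1$, so
\[
\sum_y|\nabla g(y)|^2=2\sum_yg(y)(\ind_0-p_1)(y)\le2g(0),\qquad M^2\sum_e\big(g(0)-g(e/M)\big)=1-p_1(0)\le1 .
\]
Each term of the last sum is non-negative, because $g$ is positive definite.

(b) On the eigenspace of $-\Delta_M$ with eigenvalue $\lambda$, the operator $G$ is multiplication by
$(1-e^{-\lambda})/\lambda$, read as $1$ at $\lambda=0$. This lies between $1/(1+\lambda)$ and
$\min(1,1/\lambda)\le2/(1+\lambda)$. The first two claims follow, and so does $\|P_{s/2}f\|_2\le C_s\|f\|_{-1}$. Now use
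\eqref{eq:smooth}.

(c) By the bounds just given, $\|\cdot\|_{-1}$ is equivalent to the norm dual to
$(\|h\|_2^2+\|\nabla h\|_2^2)^{1/2}$. Multiplication by the transpose of $V$ is bounded for the latter norm, which proves
the first inequality. For the second, write $f=P_1f-\Delta_MGf$ and sum by parts:
\[
G(Vf)(x)=G(VP_1f)(x)-\sum_y\Delta_M\big[g(x-\cdot)V\big](y)\,Gf(y).
\]
The first term is at most $C\|f\|_{-1}$ by (b). We have $\sum_y|\Delta_Mg|\le2$, and Lemma~\ref{lem:heat} gives
$\sum_y|\nabla g|\le C\int_0^1s^{-1/2}ds\le C$. By the product rule,
$\sum_y|\Delta_M[g(x-\cdot)V](y)|\le C$, so the second term is at most $C\|Gf\|_\infty$.
\end{proof}

The last lemma is a discrete Gagliardo--Nirenberg inequality.

\begin{lemma}\label{lem:GN}
For every $f:\IT_M\to\IR^n$ we have $\|\nabla f\|_4^2\le C\|f\|_\infty\|\Delta_Mf\|_2$.
\end{lemma}

\begin{proof}
We may take $f$ to be scalar. Let $h=\nabla_ef$. The adjoint of $\nabla_e$ is $\nabla_{-e}$, and
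$|a^3-b^3|\le\frac32(a^2+b^2)|a-b|$. Hence
\[
\|h\|_4^4=\langle\nabla_{-e}(h^3),f\rangle\le3\|f\|_\infty\|h\|_4^2\,\|\nabla_{-e}\nabla_ef\|_2 .
\]
Comparing Fourier multipliers gives $\|\nabla_{-e}\nabla_ef\|_2\le\|\Delta_Mf\|_2$. Summing over $e$ completes the proof.
\end{proof}

\end{document}
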